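# Which behaviours does linear logic type? A converse to session fidelity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Montesi and Peressotti showed that a well-typed process of their calculus πLL is simulated by its type, and that simulation characterises the types of a process already known to be well typed. We remove the typability assumption for the multiplicative–additive fragment, with atoms, multiplicative units, links and arbitrary cuts. An arbitrary transition system is weakly bisimilar to a process of type 𝒢 if and only if it is weakly bisimilar to a finite stable family of configurations that satisfies session fidelity and readiness for 𝒢 and one new condition, *arboreality*. The well-typed process is constructed explicitly. In the absence of external choice, arboreality says that the causal order contains no crown.

## 1. Introduction

### Known results

Caires and Pfenning [4] and Wadler [16] interpreted linear propositions as session types. Montesi and Peressotti [14] gave labelled transition systems for both the processes and the types of such a calculus, πLL. Their central results are:

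- **Session fidelity.** If ⊢ P : 𝒢, then 𝒢 simulates P.
- **A partial converse.** If P is *well typed*, has the same names as 𝒢, and is simulated by 𝒢, then ⊢ P : 𝒢.
- **Further necessary conditions**, including readiness and the diamond property.

These results do not determine which behaviours are typable. The closest completeness results I know answer different questions.

The full completeness theorems for multiplicative–additive linear logic of Abramsky and Melliès [1] and Castellan and Yoshida [5] describe cut-free proofs up to commutations of rules. Bisimilarity in πLL is finer. It distinguishes x().y().P from y().x().P, and cuts create behaviours that no cut-free process has. The fully abstract semantics of Kokke, Montesi and Peressotti [11] also commutes such prefixes.

Dardha and Pérez [6] characterise the typable *terms* within a larger type system for deadlock freedom, but not their bisimilarity classes. Acclavio, Manara, Montesi and Peressotti [2] prove a completeness theorem for lock-free networks in a different logic, in which processes are formulas.

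### What is new

Theorem 2 describes exactly the weak bisimilarity classes of processes of each multiplicative–additive type. It has two new parts.

1. Typing enforces arboreality. This property does not follow from fidelity, readiness and confluence.
2. There is no further obstruction: every arboreal behaviour conforming to a type is realised by a process of that type.

Exponentials, quantifiers and higher-order communication are not treated. The proof uses no theorem of [14].

Several tools are borrowed. Configurations and cells come from Winskel [17] and Kahn and Plotkin [10]. Varacca and Yoshida [15] used related structures for linear processes. The confluence argument follows Milner [13]. The successive trees of Section 5 adapt an idea from Lehel's tree sequences [12] and the vines of Bedford and Cooke [3]. Here the trees must also be chosen locally, without knowing the outcome of concurrent choices.

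## 2. Definitions and main theorem

### 2.1 The calculus

Types are

A, B ::= α | α^⊥ | 1 | ⊥ | A⊗B | A⅋B | A⊕B | A&B,

with the usual duality. An *environment* Γ assigns types to finitely many names. A *hyperenvironment* 𝒢 = Γ₁ ‖ … ‖ Γᵣ is a collection of environments with disjoint names. For r = 0 we write ∅.

Processes are built by 0, P | Q and (νxy)P from the following *threads*:

- output x[y].P and input x(y).P, both binding y;
- close x[].P and wait x().P;
- selection x◁i.P, for i ∈ {0,1}, and offer x▷{P₀,P₁};
- link x↔y.

The *subject* of a thread is x. A link has both x and y as subjects. The typing rules are those of [14]:

- ⊢ 0 : ∅, and ⊢ x↔y : x:A^⊥, y:A.
- If ⊢ P : 𝒢 and ⊢ Q : ℋ, then ⊢ P | Q : 𝒢 ‖ ℋ.
- If ⊢ P : 𝒢 ‖ Γ, x:A ‖ Δ, y:A^⊥, then ⊢ (νxy)P : 𝒢 ‖ Γ, Δ.
- If ⊢ P : Γ, y:A ‖ Δ, x:B, then ⊢ x[y].P : Γ, Δ, x:A⊗B.
- If ⊢ P : Γ, y:A, x:B, then ⊢ x(y).P : Γ, x:A⅋B.
- If ⊢ P : ∅, then ⊢ x[].P : x:1.
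- If ⊢ P : Γ, then ⊢ x().P : Γ, x:⊥.
- If ⊢ P : Γ, x:Aᵢ, then ⊢ x◁i.P : Γ, x:A₀⊕A₁.
- If ⊢ Pᵢ : Γ, x:Aᵢ for both i, then ⊢ x▷{P₀,P₁} : Γ, x:A₀&A₁.

We present the transitions modulo the usual structural laws: α-conversion, the commutative monoid laws, scope extrusion, commutation of restrictions, and symmetry of νxy and x↔y. Every process is then a *network* (νx₁y₁)…(νxₛyₛ)(t₁ | … | tᵣ) of threads. Each pair xᵢyᵢ is a *channel*. There are three kinds of step.

- **Visible step.** A thread whose subjects are free performs its action and is replaced by its continuation. An offer has two actions, x▷0 and x▷1. A link continues as 0. Transmitted names are fresh.
- **Communication (τ).** Two threads perform dual actions on the two ends of a channel. Output and input create a channel between their bound names. Close and wait remove the channel.
- **Link step (τ).** (νxy)(y↔z | P) → P{z/x}, where z ≠ x.

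Weak bisimilarity is written ≈. The simultaneous labels of [14] are discussed at the end of Section 6.

Types have the following transitions, which may occur beside other environments.

| Before | Action | After |
|---|---|---|
| Γ, Δ, x:A⊗B | x[y] | Γ, y:A ‖ Δ, x:B |
| Γ, x:A⅋B | x(y) | Γ, y:A, x:B |
| x:1 | x[] | ∅ |
| Γ, x:⊥ | x() | Γ |
| Γ, x:A₀⊕A₁ | x◁i | Γ, x:Aᵢ |
| Γ, x:A₀&A₁ | x▷i | Γ, x:Aᵢ |
| x:A^⊥, y:A | x↔y | ∅ |

We choose fresh names canonically. After a visible input or output on u, the transmitted name is called u0 and u is renamed u1. After u◁i or u▷i, the name u is renamed ui. These injective renamings do not affect bisimilarity.

Free names are now *addresses* of subformula occurrences of the initial type 𝒢, so each has a fixed type. Visible actions written with addresses are *moves*. Along a trace of 𝒢, an address is a subject at most once, and ui can be a subject only after the move on u that creates it.

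### 2.2 Behaviours

The moves u▷0 and u▷1 are *rivals*. A *cell* is either a pair of rivals or the singleton of a move that has no rival. A set of moves is *consistent* if it contains no two rivals. We write X+m for X∪{m} when m ∉ X.

A **behaviour** is a finite family 𝒞 of finite consistent sets of moves, called *configurations*, such that:

- **(B1)** ∅ ∈ 𝒞, and every nonempty X ∈ 𝒞 contains a move m with X−m ∈ 𝒞.
- **(B2)** If X, Y ∈ 𝒞 and X∪Y is consistent, then X∪Y and X∩Y belong to 𝒞.
- **(B3)** If X, X+m ∈ 𝒞 and m′ is the rival of m, then X+m′ ∈ 𝒞.

It is a transition system with initial state ∅ and a transition labelled m from X to X+m whenever both are configurations. Write En(X) for the set of cells whose moves are enabled at X. A *run* is a maximal configuration.

By (B1) and (B2), a configuration is reachable from each of its subconfigurations. Within a configuration M, every move m lies in a least subconfiguration ↓m. Setting m′ ≤ m when m′ ∈ ↓m defines the *causal order* on M. Its down-sets are exactly the subconfigurations of M.

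A *prime* is a configuration with a greatest move, its *top*. Equivalently, exactly one move can be removed from it to leave a configuration.

Let a ∈ En(X). By (B2) and (B3), there is a least configuration h_X(a) ⊆ X enabling a, and ↓m = h_X(a)+m in X+m for each m ∈ a. The cell a remains enabled at every larger configuration that does not meet it. Hence every run containing X meets a. When a configuration D meets a cell a, we write a_D for their unique common move.

**Lemma 1.** Suppose configurations D, D′ contain X and have inconsistent union. Then some cell of En(X) meets both.

*Proof.* Choose m minimal in D among the moves having a rival m′ in D′. Put H = ↓m−m, computed in D, and H′ = ↓m′−m′, computed in D′.

By (B3), H+m′ is a configuration. By minimality it is consistent with D′. Its intersection with D′ is therefore a configuration containing m′, so H′ ⊆ H.

If H′ ⊆ X, the cell {m,m′} is enabled at X. Otherwise a minimal move of H′∖X is enabled at X and belongs to both D and D′. ∎

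### 2.3 The theorem

A behaviour **conforms to 𝒢** if there is a relation R between configurations and hyperenvironments such that ∅ R 𝒢 and, whenever X R ℋ:

- **(F)** every transition from X to X+m is matched by a transition ℋ → ℋ′ labelled m, with (X+m) R ℋ′;
- **(R)** every environment of ℋ contains a subject of a move enabled at X.

These are the fidelity and readiness properties of [14].

For a prime D ⊈ X with D∪X consistent, put

S_X(D) = { a ∈ En(X) : a meets D }.

This nonempty set consists of the currently enabled cells on which the top of D depends.

A behaviour is **arboreal** if, for every configuration X, there is a forest with vertex set En(X) in which every S_X(D) induces a connected subgraph. The same forest must serve for all D, including mutually inconsistent ones.

**Theorem 2.** Let 𝒢 be a hyperenvironment.

1. If ⊢ P : 𝒢, then P ≈ 𝒞 for a unique behaviour 𝒞. This behaviour is arboreal and conforms to 𝒢.
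2. From every arboreal behaviour 𝒞 conforming to 𝒢, one can construct P with ⊢ P : 𝒢 and P ≈ 𝒞.

Thus an arbitrary process or transition system is weakly bisimilar to a process of type 𝒢 if and only if it is weakly bisimilar to an arboreal behaviour conforming to 𝒢.

Uniqueness is immediate, since the configurations are the sets of moves of traces. Section 3 proves the rest of part 1. Sections 4–6 prove part 2.

## 3. Necessity

### 3.1 Forests and confluence

The *graph* of a network has its threads as vertices and its channels as edges.

**Lemma 3.** A network has type 𝒢 if and only if its threads can be typed by single environments with disjoint names so that:

- the two ends of each channel have dual types;
- the graph is a forest;
- the environments of 𝒢 list the free names of its trees, with their types.

A τ-step preserves the type. A visible step is matched by a transition of 𝒢 to a type of the resulting network.

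*Proof.* The forward implication is an induction on typing: parallel composition takes a disjoint union, and restriction joins two different trees. Conversely, compose the threads in parallel and restrict the edges in any order.

The continuation of a thread has two trees for an output, none for a close or link, and one otherwise. Replacing a vertex by its continuation gives the type transitions in the table.

In a communication, first delete the channel used. A selection and an offer leave two trees, rejoined by one edge. An output and an input leave three trees, and each of the sender's two is joined to the receiver's by one edge. A close is a leaf and disappears. Finally, a link step contracts an edge. In each case the type is preserved. ∎

Two steps from a typed network, unless they are rival moves, either have the same label and result or commute. To see this, note that distinct visible or communication steps otherwise use disjoint threads. A link step substitutes for a name whose other end belongs to a link. That name is the subject of no enabled visible or communication step, so the substitution commutes with such steps. Two link steps involving the same link or adjacent links give α-equivalent results, and other link steps commute.

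Every step reduces the number of thread constructors. Hence each typed network N has a unique τ-normal form nf(N). Call τ-normal networks *stable*. For stable N, let N·m be the normal form reached after move m. Commutation gives:

> **(∗)** Relating N to nf(N) is a weak bisimulation between typed networks and the deterministic system of transitions N → N·m on stable networks.

Also N·m·m′ = N·m′·m for distinct enabled moves that are not rivals.

Suppose m is enabled at N and a trace σ of N contains no rival of m. Induction on σ shows that σ with m deleted is a trace of N·m. It ends at N·σ if m occurs in σ, and at N·σ·m otherwise. Iterating gives two facts:

- If traces σ, σ′ have consistent union, then σ followed by the remaining moves of σ′ is a trace.
- Traces with the same set of moves end at the same network.

Given ⊢ P : 𝒢, let 𝒞 be the family of sets of moves of its traces. Let N_X be the stable network reached by X. By Lemma 3, no trace repeats a move or contains two rivals. We have therefore proved P ≈ 𝒞, (B1), (B3), and closure under consistent unions. Relating X to the types of N_X gives (F).

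It remains to prove (R), closure under consistent intersections, and arboreality.

### 3.2 Basins

Call a thread of N_X *active* if its subjects are free. Active threads correspond bijectively to En(X). By stability, every link is active.

Every inactive thread has a bound subject. Let it point to the thread holding the other end of that channel. Two threads cannot point to each other: in a forest they would use the same channel, and could communicate. So following pointers always leads to an active thread. In particular each tree contains an active thread, which proves **(R)**.

The *basin* B_a of a ∈ En(X) consists of the threads whose pointers lead to the active thread of a. The basins partition the graph into subtrees. Contracting them gives a forest F_X on En(X).

**Lemma 4.** In an execution from N_X that performs no move of a, no thread of B_a fires.

*Proof.* The active thread can fire only by performing a move of a. Every other thread t of B_a waits on a channel whose other end is held by a thread t′ of B_a. Neither is a link, and that end is not the subject of t′. Until t′ fires, the channel admits neither a communication nor a link step. So no thread of B_a can be the first to fire. ∎

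**Intersections.** Let X, Y ∈ 𝒞 have consistent union, and let Z be the largest member of 𝒞 contained in X∩Y. Suppose m ∈ (X∩Y)∖Z.

A subject of m equals or descends from a free name u of N_Z. Both X and Y contain a move on u. The thread holding u lies in some basin B_a of N_Z. By Lemma 4, executions from N_Z to N_X and to N_Y both perform a move of a. By consistency it is the same move, contradicting the choice of Z. This completes (B2).

**Arboreality.** Suppose S_X(D) splits into nonempty sets S₁, S₂ with no edge of F_X between them. Consider an execution from N_X to N_{X∪D}. By Lemma 4, threads in basins outside S_X(D) never fire.

Give colour i to the threads in the basins of Sᵢ and to their descendants. Initially no channel joins the two colours. Visible steps and communications preserve this. So does a link step, since the neighbours of a link of colour i have colour i or are uncoloured.

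Consequently a step of one colour changes neither the threads of the other colour nor the channels between those threads. The steps of either colour can therefore be executed alone.

Thus D∖X splits into nonempty sets D₁, D₂ with X∪D₁ and X∪D₂ in 𝒞. One of these configurations contains the top of D, and hence all of D. This is a contradiction. So F_X witnesses arboreality, and part 1 is proved. ∎

## 4. Conformance and causal order

From now on, 𝒞 is arboreal and conforms to 𝒢. Restrict R to the pairs reached from (∅,𝒢) by matching transitions. For each configuration X, fix ℋ_X with X R ℋ_X.

Connectedness of a poset refers to its comparability graph. For a run M ⊇ X, put

U_M(X) = { m ∈ M : X ⊊ ↓m }.

Define κ(X) to be:

- the number of environments of 𝒢, if X = ∅;
- 2, if X is a prime whose top is an output;
- 0, if X is a prime whose top is a close or a link;
- 1 otherwise.

**Lemma 5.** Let X R ℋ and let M ⊇ X be a run. For an environment Γ of ℋ, let M_Γ consist of the moves of M∖X whose subjects equal or descend from names of Γ.

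(a) Every name of ℋ is a subject of a move in M. The sets M_Γ are the connected components of M∖X.

(b) Each U_M(X)∩M_Γ is connected or empty. The poset U_M(X) has κ(X) components, except that it may be empty when X is nonempty and not prime.

*Proof.* (a) By (R), following the simulation to M ends at the hyperenvironment ∅. So every name is used. Environments never merge and are nonempty by (R), so the M_Γ partition M∖X into nonempty sets.

While an environment descending from Γ remains, (R) supplies an enabled cell in it, and M meets that cell. Hence X∪M_Γ is a configuration. It follows that moves in different sets M_Γ are incomparable.

We prove that M_Γ is connected by induction on |M∖X|. Choose m ∈ M_Γ enabled at X, and match it in ℋ.

- If m is a close or a link, then M_Γ = {m}.
- If m is an output on u, then M_Γ−m consists of two connected sets, by induction. They contain the moves on u0 and u1 respectively, and both of these moves lie above m.
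- Otherwise M_Γ−m is connected, by induction. If m were below none of its elements, we could perform all of M_Γ−m first and then m. Matching this last move would leave an environment descending from Γ in which M has no remaining move. This contradicts (R).

(b) Put w(m) = 1 for a close or a link, −1 for an output, and 0 otherwise. Extend w additively to sets. A move m lowers the number of environments by w(m). Every up-set V of M is the complement of a configuration, so by (a) it has exactly w(V) components.

If connected up-sets V and V′ intersect, then

w(V∩V′) = w(V) + w(V′) − w(V∪V′) = 1.

So their intersection is connected.

If X is nonempty and not prime, then U_M(X) is the intersection of the principal up-sets ↑m for m ∈ X. It is therefore connected or empty.

If X is prime with top m, then U_M(X) = ↑m−m has 1−w(m) = κ(X) components. When m is an output on u, this set contains the moves on u0 and u1. These lie in different sets M_Γ, so its two components do too.

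Finally, U_M(∅) = M, which is covered by (a). ∎

## 5. Stations

We select certain configurations, called *stations*. A station X will be implemented by code that starts when it knows that the moves of X have happened. This code starts one thread for each of certain enabled cells, its *ports*. The threads are connected by a forest T_X.

### 5.1 Construction

Proceed by induction on size.

- The empty configuration is a station.
- If X is a station and a is a port of X, call (X,a) a *token*. For each m ∈ a, the configuration X+m is a station, and (X,a) is a *parent* of it.
- A station Y has two kinds of port. Its *new* ports are all the cells a ∈ En(Y) with h_Y(a) = Y. Its *inherited* ports are the neighbours of a in T_W, for each parent (W,a) of Y.
- The forest T_Y on the ports of Y is chosen in the proof below.

An inherited port is enabled at Y and is not new. A port a of X is new exactly when X+m is prime for m ∈ a.

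For a prime D ⊋ X, let T_X(D) be the subgraph of T_X induced by the ports that meet D.

**Proposition 6.** The forests can be chosen so that the following hold for every station X.

- **(A)** Each inherited port of X is inherited from exactly one parent.
- **(B)** Each T_X(D) is a nonempty tree. Two ports lie in the same tree of T_X exactly when their subjects lie in the same environment of ℋ_X. The forest T_X has κ(X) trees.
- **(C)** Every prime is a station with exactly one parent. Every other nonempty station has exactly two parents. They have the form (W+m,b) and (W+m′,a), where ab is an edge of T_W, m ∈ a and m′ ∈ b.
- **(D)** For primes D, D′ ⊋ X, if S_X(D) and S_X(D′) intersect, then so do T_X(D) and T_X(D′).

*Proof.* Suppose the forests have been chosen for stations of size less than n. Then stations and ports of size n are defined.

For a prime D with |D| ≥ n, define a multigraph L_n(D). Its vertices are the stations of size n contained in D. For each station W ⊂ D of size n−1 and each edge ab of T_W(D), it has an edge joining W+a_D to W+b_D. We say that this edge *leaves* W+a_D *through* the port b, and leaves W+b_D through a.

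Thus the edges at X correspond to the ways in which X inherits a port meeting D. The other end of an edge leaving through b contains b_D.

We maintain three invariants.

**(I)** L_n(D) is a nonempty tree. For each m ∈ D with |↓m| ≤ n, the vertices containing m form a nonempty subtree. In particular, every vertex on the path from X to X′ contains X∩X′.

**(II)** If (X,a) is a token with |X| = n and M ⊇ X is a run, then X+a_M is contained in a prime contained in M.

**(III)** Let X be a station of size n, let b ∈ En(X), and let D ⊋ X be a prime meeting b. If b is new, put π_X(b) = b. Otherwise |↓b_D| ≤ n; let π_X(b) be the port through which the path in L_n(D) from X to the vertices containing b_D leaves X. Then π_X(b) does not depend on D.

The port π_X(b) meets D. So (III) implies that *every prime D ⊋ X meeting b also meets π_X(b)*. This gives (D).

For n = 0, the graph has one vertex and all enabled cells are new, so the invariants hold. Assume them for n. In Steps 1 and 2, X is a station of size n.

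**Step 1: unique inheritance.** Suppose a port b of X is inherited twice. By (II), choose a prime D ⊋ X meeting b. Two distinct edges of L_n(D) then join X to vertices containing b_D. Since X does not contain b_D, this contradicts (I). This proves (A).

**Step 2: choosing T_X.** By arboreality, take a forest on En(X) in which all the sets S_X(D), for primes D ⊋ X, are connected. We eliminate the non-ports one at a time, from the forest and from these sets.

If a non-port b lies in none of the sets, delete it. Otherwise every set containing b contains the port π_X(b), and hence the path from b to it. Contract the first edge of this path, merging b into its neighbour. All the sets stay connected and nonempty.

When only ports remain, discard every edge that lies in none of the sets. The result is T_X. Each T_X(D) is a nonempty tree.

The poset D∖X has a top, so it is connected. By Lemma 5(a), all the ports in T_X(D) have their subjects in one environment of ℋ_X. Hence the same holds for each tree of T_X.

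Now fix a run M ⊇ X and an environment Γ of ℋ_X. Consider the trees

T_X(↓m), for m ∈ U_M(X)∩M_Γ.

They lie in Γ and increase with m. By (II), they cover all the ports in Γ. By Lemma 5(b), their index poset is connected or empty, so their union as subgraphs is connected or empty.

It follows that the ports in Γ, if there are any, form one tree of T_X. Moreover, every edge of that tree lies in some T_X(↓m) with m ∈ M, since a tree has no proper connected spanning subgraph.

So T_X has as many trees as U_M(X) has components. If X is nonempty and not prime, (II) for a parent of X shows that U_M(X) is nonempty. Lemma 5(b) now gives (B).

We also showed that, for every edge ab of T_X and every run M ⊇ X, some prime within M contains X+a_M+b_M. This is (II) at level n+1 for inherited ports. For new ports, (II) is immediate.

**Step 3: the next tree.** Let D be a prime with |D| ≥ n+1. Form a graph K(D) by replacing each vertex X of L_n(D) by the tree T_X(D), whose vertices we write as tokens (X,a). Attach each old edge at the two ports through which it leaves its ends, and call it a *mate edge*.

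The graph K(D) is a tree. By (A), a token with an inherited port lies on exactly one mate edge. A token with a new port lies on none.

Put φ(X,a) = X+a_D. This maps the tokens of K(D) onto the vertices of L_{n+1}(D), and mates have the same image.

Conversely, suppose distinct tokens (X,a) and (X′,a′) have the same image. Then X ≠ X′, so the image is not prime and a is inherited. Also X′ = (X∩X′)+a_D.

Let X″ be the neighbour of X through a. Both X′ and X″ contain a_D, and X does not. By (I), X″ lies on the path from X to X′. It therefore contains X∩X′ as well as a_D, so X″ = X′. Thus the two tokens are mates.

Hence L_{n+1}(D) is obtained from K(D) by contracting the mate edges, and is a tree.

For m ∈ D with |↓m| ≤ n+1, let K_m be the set of tokens whose image contains m. We check that it is a nonempty subtree.

- Suppose |↓m| ≤ n. The tokens of stations containing m form a nonempty subtree. Any other token (X,a) of K_m has a_D = m. Its port is not new, so its mate belongs to that subtree.
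- Suppose |↓m| = n+1. The only configuration of size n in ↓m is ↓m−m. It is a station because L_n(↓m) is nonempty. Then K_m consists of the single token formed by this station and the new cell of m.

This proves (I) at level n+1, and shows that every prime of size n+1 is a station. By (II), every station of size n+1 lies in some prime D, and all its parents are then tokens of K(D). This proves (C).

**Step 4: independence of D.** We first reformulate (III) at level n. If b ∈ En(X) meets D, then (X,π_X(b)) is the token of X nearest to K_{b_D} in K(D). This follows from the two descriptions of K_m above.

Let Y be a station of size n+1, and let b ∈ En(Y) not be new. Put H = h_Y(b), so H ⊊ Y. Let D ⊋ Y be a prime meeting b, and put m = b_D.

Take the shortest path in K(D) from the parents of Y to K_m. It starts at a parent (X,a) with an edge ac of T_X. The value of π_Y(b) computed in D is c. We claim:

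> (X,a) is the unique parent of Y such that H ⊆ X and π_X(b) ≠ a.

First we show H ⊆ X. If Y is prime, X contains every proper subconfiguration of Y. Otherwise let (X′,a′) be the other parent, and let the path end at a token of the station Z. Either Z contains m, or m is the move that this token adds to Z. In both cases H ⊆ Z. The station X lies on the path from X′ to Z, so by (I),

H ⊆ Z∩(X∪X′) ⊆ X.

Thus b ∈ En(X). By the reformulation, our path runs within T_X from a to π_X(b), so π_X(b) ≠ a.

If the other parent also satisfies H ⊆ X′, then its token nearest to K_m is (X′,a′). So π_{X′}(b) = a′, which proves the claim.

Therefore c is the neighbour of a towards π_X(b) in T_X, for the parent specified in the claim. This description does not involve D. So (III) holds at level n+1. ∎

### 5.2 Routing the free names

Each free name must reach the thread that uses it. We define a set Own(X) of addresses for each station, and a map ρ_X from Own(X) to the ports of X.

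Let Own(∅) be the names of 𝒢. For Y ≠ ∅, take the union of the sets ρ_X⁻¹(a) over the parents (X,a) of Y. If Y is prime, remove the subjects of its top and add the addresses that its top creates. The result is Own(Y).

**Lemma 7.** The maps ρ_X can be chosen so that:

1. the union defining Own(Y) is disjoint;
2. for a new port a of X, the subjects of a belong to ρ_X⁻¹(a);
3. u and the subjects of ρ_X(u) lie in the same environment of ℋ_X.

*Proof.* Write u_M for the move on u in a run M. We maintain the following invariant:

> If u ∈ Own(X), then for every run M ⊇ X the move u_M exists and X ⊊ ↓u_M.

By Lemma 5(a), this holds at ∅ and for newly created addresses.

Fix u ∈ Own(X), and consider the trees T_X(↓u_M) as M ranges over the runs containing X. They intersect pairwise. Indeed, if two of the primes ↓u_M have consistent union, that union contains only one move on u, so the primes are equal. Otherwise Lemma 1 and (D) apply.

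Pairwise intersecting subtrees of a finite forest have a common vertex. Choose such a vertex as ρ_X(u). It meets the connected set ↓u_M∖X, so Lemma 5(a) gives statement 3.

Let m ∈ ρ_X(u), and let M ⊇ X+m be a run. Then X+m ⊆ ↓u_M. Equality holds exactly when m = u_M. In that case X+m is prime and u is removed. Otherwise the invariant passes to X+m.

Now fix a run M and an address u used in it. The address enters Own at exactly one station within M: either ∅ or the prime of the move that creates it. It then passes from each owner X to X+a_M, where a = ρ_X(u). So its owners within M form one chain, with at most one station of each size. The chain ends at ↓u_M−u_M, where u is routed to the cell of u_M. This gives statements 1 and 2. ∎

## 6. The process

### Channels and their types

For each station W and each edge ab of T_W, take a channel with ends k_{W,a,b} and k_{W,b,a}. Orient the edge arbitrarily.

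The *cargo* of a token (X,b) is a list, in a fixed order, of:

- the addresses in ρ_X⁻¹(b);
- the names k_{X,b,c}, for the neighbours c of b in T_X.

If b is inherited from the parent (W,a), the token also has a *handle*, k_{W,a,b}. The handle is unique by (A).

For an edge oriented from a to b, give k_{W,a,b} the type

⊕_{m∈a} ( B₁^⊥ ⊗ ( … ⊗ (Bᵣ^⊥ ⊗ 1) … ) ),

where B₁,…,Bᵣ are the types of the cargo of (W+m,b). Give k_{W,b,a} the dual type. If a is a singleton, omit the ⊕, and omit the corresponding selection and offer below.

This definition refers only to addresses and to channels of larger stations, so it is well founded.

### Code

We use the standard encoding of free output, also used in [14]:

k⟨y⟩.P = k[z].(y↔z | P).

If ⊢ P : Γ, k:C, then ⊢ k⟨y⟩.P : Γ, y:B, k:B^⊥⊗C. Against an input, one communication and one link step deliver y.

Define processes St(X) and threads Tok(X,a) by downward induction on |X|.

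**Stations.** St(X) is the parallel composition of Tok(X,a) over the ports a of X, with the channels of T_X restricted.

**New ports.** For a new port a = {m}, the thread Tok(X,a) performs m and continues as St(X+m). If m is a link, the thread is that link. If a is a pair of rivals, the thread is the offer with branches St(X+m), m ∈ a. In each continuation, the address of the continuing session is written with the name of the subject, undoing the renaming of Section 2.1.

**Inherited ports.** Let ab be an edge of T_W oriented from a to b. Put k = k_{W,a,b} and k′ = k_{W,b,a}. For m ∈ a, let y₁,…,yᵣ be the cargo of (W+m,b). For m ∈ a and m′ ∈ b, define

Tok(W+m, b) = k◁m. k⟨y₁⟩. … k⟨yᵣ⟩. k[].0,

Tok(W+m′, a) = k′▷{ k′(y₁). … k′(yᵣ). k′(). St(W+m+m′) }_{m∈a}.

So one token reports which move of a occurred and hands its cargo to the other. By (A), every inherited token receives exactly one definition.

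Put **P = St(∅)**.

### Typing

We prove two claims together by downward induction.

- Tok(X,a) is typed by a single environment, consisting of its cargo and its handle, if any.
- St(Y) is typed with one environment for each tree of T_Y. That environment consists of the addresses routed to the tree and the handles of its inherited ports.

The second claim follows from the first by Lemma 3. Observe that the free names of St(Y) are exactly the cargo of the parents of Y, updated by the top move if Y is prime. For the first claim there are four cases.

1. **Inherited port.** The sender is typed by the rules for selection, free output and close. For the receiver, Y = W+m+m′ is not prime, so T_Y is one tree. By (C) and Lemma 7(1), the environment of St(Y) is the disjoint union of the two cargoes. The rules for wait, input and offer apply.
2. **New output m on u.** The forest T_{X+m} has two trees. By (B) and Lemma 7(3), u0 and u1 are routed to different trees. The ⊗ rule applies.
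3. **New close or link m.** The station X+m has no ports, and hence no owned addresses or handles. So the cargo consists exactly of the subjects of m. The corresponding rule applies.
4. **New input, wait, selection or offer.** Each continuation has one tree, so the corresponding rule applies. The two branches of an offer have the same remaining names.

In cases 2–4, Lemma 7(2) puts the subjects in the cargo, and (F) ensures that their types fit the move.

At ∅, (B) and Lemma 7(3) identify the resulting environments with those of 𝒢. Therefore ⊢ P : 𝒢.

### Behaviour

Let 𝒮 be a set of stations that lie in a common configuration, that contains ∅, and that contains the station of every parent of each of its members. Let N(𝒮) be the network of all Tok(X,a) such that X ∈ 𝒮 and (X,a) is not a parent of a member of 𝒮, with the channel names restricted. Thus N({∅}) = P.

Suppose Y ∉ 𝒮 and 𝒮∪{Y} is another such set. The parents of Y are present in N(𝒮), because a token is a parent of at most one station within a given configuration.

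If Y is prime, its parent performs the top of Y and becomes St(Y). Otherwise its two parents become St(Y) by τ-steps. In both cases the result is N(𝒮∪{Y}).

For Z ∈ 𝒞, let P_Z be N(𝒮) for the set 𝒮 of all stations contained in Z. Its tokens are the (X,a) with X ⊆ Z and a∩Z = ∅. We check three facts.

**P_Z is stable.** Its link threads have free subjects. A communication would require tokens (W+m,b) and (W+m′,a) with m′ ∈ b. But W+m′ ⊆ Z contradicts b∩Z = ∅.

**P_Z enables exactly the cells of En(Z).** Its active threads are its tokens with new ports, and their cells are enabled at Z. Conversely, let a ∈ En(Z) and m ∈ a. Then h_Z(a)+m is prime, so by (C) it is a station. Its parent (h_Z(a),a) is present in P_Z.

**P_Z·m = P_{Z+m}.** The stations contained in Z+m but not in Z all contain ↓m. Since m is maximal in Z+m, the only prime among them is ↓m. Adding them in order of size gives the visible step m followed by τ-steps.

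By (∗), P ≈ 𝒞. This completes the proof of Theorem 2. ∎

**Remark on simultaneous labels.** In [14], two threads may also perform non-link actions simultaneously, with label m | m′. To include these labels, give a behaviour a transition from X to X+m+m′ whenever two such moves are enabled in different cells. Theorem 2 is unchanged. A simultaneous step has the same result as its two single steps, and at N_X distinct enabled cells belong to distinct threads. So the same relations remain bisimulations.

Conformance should still be read with single moves. As printed, the type rules of [14] give x:⊥, y:⊥, z:1 no transition labelled x() | y(), although the latch process of that type in [14] has one.

## 7. Consequences

### The earlier conditions are not sufficient

With indices modulo 3 and trailing 0s omitted, consider the untyped network

∏ᵢ aᵢ().(pᵢ[] | qᵢ[]) | ∏ᵢ p′ᵢ().q′ᵢ₊₁().cᵢ().rᵢ[] | r′₀().r′₁().r′₂().z[],

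where the channels pᵢp′ᵢ, qᵢq′ᵢ and rᵢr′ᵢ are restricted. It is weakly bisimilar to the behaviour consisting of the down-sets of the order

aᵢ, aᵢ₊₁ < cᵢ < z.

This behaviour is confluent. It conforms to the environment that gives z type 1 and all aᵢ and cᵢ type ⊥.

However, the three sets S_∅(↓cᵢ) = {aᵢ,aᵢ₊₁} form a triangle. So the network is not weakly bisimilar to any well-typed process of the fragment, whatever cuts and delegation that process uses.

### Behaviours without external choice

A behaviour without offers has one run, so it is the family of down-sets of one poset. A *crown* in a poset consists of distinct elements aᵢ, cᵢ, for i ∈ ℤ/k and k ≥ 3, whose only strict comparabilities are aᵢ, aᵢ₊₁ < cᵢ.

**Corollary 8.** A behaviour without offers is realised by a process of type 𝒢 if and only if it conforms to 𝒢 and its causal order contains no crown.

*Proof.* We show that arboreality is equivalent to the absence of crowns. Cells are singletons here, and we identify them with moves.

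Given a crown, let X consist of the elements that are ≤ some cⱼ and ≥ no aᵢ. Then X is a configuration and S_X(↓cᵢ) = {aᵢ,aᵢ₊₁}. These pairs form a cycle, so arboreality fails.

For the converse we use the theorem of Duchet, Flament and Slater [7–9]. It states that a finite family of nonempty subsets of a finite set consists of subtrees of some tree on that set if and only if both of the following hold:

- its intersection graph is chordal;
- every pairwise intersecting subfamily has a common point.

Suppose arboreality fails at X. If the sets S_X(D) contain a chordless cycle S₀,…,Sₖ₋₁ with k ≥ 4, choose aᵢ ∈ Sᵢ₋₁∩Sᵢ.

Otherwise take a minimal pairwise intersecting subfamily with empty intersection. It has at least three members. For each of three of them, choose a point lying in all members except that one.

In either case, after reindexing, we obtain k ≥ 3 enabled moves aᵢ and sets Sᵢ = S_X(↓cᵢ) such that aⱼ ∈ Sᵢ exactly when j ∈ {i,i+1}. The aᵢ are minimal outside X. The cᵢ are pairwise incomparable because the Sᵢ are. So these elements form a crown. ∎

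For example, consider the type x₁:⊥, …, xₙ:⊥, z:1. The bisimilarity classes of its processes that perform no visible link move correspond exactly to the crown-free partial orders on {1,…,n}, with z placed on top. For n = 2 these are the three classes identified in [14]. Every partial order occurs for n ≤ 5. For n = 6, exactly the 6!/6 = 120 labelled crowns are missing.

### With choice, runs cannot be checked separately

Give a, b, c, y type ⊥, give d type ⊥&⊥, and give z type 1. Take the down-sets of two runs, one for each choice d▷i. In both runs:

- c depends on a and b;
- the wait on di depends on d▷i;
- z is last.

In run 0, let y depend on a and d▷0. In run 1, let y depend on b and d▷1.

This is a conforming behaviour, and neither run contains a crown. But at ∅ the sets {a,b}, {a,d} and {b,d} must all be connected in one forest. So it is not realisable. Arboreality thus imposes constraints between different runs.

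### Decidability

**Corollary 9.** Given an untyped process Q of Section 2.1 and a hyperenvironment 𝒢, it is decidable whether Q is weakly bisimilar to a process of type 𝒢. If it is, such a process can be computed.

*Proof.* With canonical names, Q has a finite acyclic transition system. The only candidate behaviour 𝒞 is the family of sets of moves of its traces. Conditions (B1)–(B3), Q ≈ 𝒞, conformance and arboreality are all finite checks. The construction of Sections 5 and 6 is effective. ∎

## References

1. S. Abramsky and P.-A. Melliès. Concurrent games and full completeness. LICS 1999.
2. M. Acclavio, G. Manara, F. Montesi and M. Peressotti. Two sides of the same proof: extraction and projection in choreographic programming. arXiv:2610.29736, 2026.
3. T. Bedford and R. M. Cooke. Vines: a new graphical model for dependent random variables. *Annals of Statistics* 30, 2002.
4. L. Caires and F. Pfenning. Session types as intuitionistic linear propositions. CONCUR 2010.
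5. S. Castellan and N. Yoshida. Causality in linear logic: full completeness and injectivity (unit-free multiplicative-additive fragment). FoSSaCS 2019.
6. O. Dardha and J. A. Pérez. Comparing type systems for deadlock freedom. arXiv:1810.00635.
7. P. Duchet. Propriété de Helly et problèmes de représentation. *Colloques Internationaux du CNRS* 260, 1978.
8. C. Flament. Hypergraphes arborés. *Discrete Mathematics* 21, 1978.
9. P. J. Slater. A characterization of SOFT hypergraphs. *Canadian Mathematical Bulletin* 21, 1978.
10. G. Kahn and G. D. Plotkin. Concrete domains. *Theoretical Computer Science* 121, 1993.
11. W. Kokke, F. Montesi and M. Peressotti. Better late than never: a fully-abstract semantics for classical processes. POPL 2019.
12. J. Lehel. A characterization of totally balanced hypergraphs. *Discrete Mathematics* 57, 1985.
13. R. Milner. *Communication and Concurrency*. Prentice Hall, 1989.
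14. F. Montesi and M. Peressotti. Linear logic, the π-calculus, and their metatheory: a recipe for proofs as processes. arXiv:2106.11818, 2021.
15. D. Varacca and N. Yoshida. Typed event structures and the linear π-calculus. *Theoretical Computer Science* 411, 2010.
16. P. Wadler. Propositions as sessions. *Journal of Functional Programming* 24, 2014.
17. G. Winskel. Event structures. *Advances in Petri Nets*, LNCS 255, 1987.
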